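\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{`Baryonic' long-range order in fermionic atoms with contact attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study fermionic atoms of spin $S\ge3/2$ which hop singly on a lattice and attract only on the same site, equally in all spin channels. For an explicit family of three-dimensional lattices with a large unit cell we prove that, at strong coupling and low or zero temperature, `baryons' of $n=2S+1$ atoms condense in the thermodynamic limit, while no smaller group of atoms does. The condensate fraction can be made arbitrarily close to one. The gap for $k$ surplus atoms is shown to be $k(n-k)U/2$ to leading order in the attraction $U$, uniformly in the volume.
\end{abstract}

\maketitle

\section{Introduction}

Fermionic atoms with $n=2S+1>2$ spin states and spin-independent collisions can now be held in optical lattices~\cite{CR}, and shielded molecules have been proposed as a way of making such interactions attractive~\cite{MHH}. Since $n$ of these particles can share an orbital, their natural bound state is a spin-singlet `baryon'. Stepanenko and Gunn~\cite{SG} proposed that in three dimensions baryons condense in place of Cooper pairs. Their evidence was a comparison of two trial states, one of them evaluated at a large-$n$ saddle point. Here we prove that this phase occurs in the exact equilibrium state of a lattice model with spin-independent contact attraction.

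In one dimension the baryonic phase is well understood, although its order is only algebraic~\cite{oneD}. In two dimensions, Monte Carlo calculations find quartet order without pair order in the attractive SU(4) Hubbard model~\cite{Wan} and in a model with bond interactions~\cite{Shi}. Rigorous work on the attractive SU($n$) Hubbard model has determined the quantum numbers of the ground state and, on certain lattices, established density-wave order~\cite{YK1}. The existing proofs of $n$-particle long-range order without pairing require terms in the Hamiltonian which move several atoms at once~\cite{YK2,JLZ}. To our knowledge there has been no proof for single-atom hopping and two-body attraction.

We give one for every even $n\ge4$. It rests on two facts derived below: single-atom hopping implies an infrared bound for the $n$-atom field, and strongly bound baryons repel one another. The proof of condensation needs strong coupling and a specially chosen lattice. The exclusion of pairing and the calculation of the gap hold at strong coupling on any lattice of bounded coordination. We return to the closest earlier work, and to these restrictions, in the Conclusion.

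\section{Baryonic long-range order}
\label{sec:order}

Let $n\ge4$ be even, let $c_{p\alpha}$ annihilate an atom of spin component $\alpha=1,\dots,n$ at site $p$, and put $\nu_p=\sum_\alpha c^\dagger_{p\alpha}c_{p\alpha}$. The Hamiltonian is
\begin{equation}
H=-\sum_{\langle pp'\rangle,\alpha}t_{pp'}\left(c^\dagger_{p\alpha}c_{p'\alpha}+{\rm h.c.}\right)
+\sum_p\left[\frac U2\nu_p(n-\nu_p)+v_p\left(\nu_p-\frac n2\right)\right].
\label{H}
\end{equation}
Up to a chemical potential, the interaction gives energy $-U<0$ to each pair of atoms on the same site. Averages refer to the state $e^{-\beta H}/Z$ on the whole Fock space, and the ground state is its limit as $\beta\to\infty$.

The sites are $p=(X,x)$. The cell index $X$ runs over a periodic cubic lattice of side $L=6,10,14,\dots$. The orbital index $x$ runs over the $\Omega$ vertices of a vertex-transitive graph $\Gamma$ of degree $z\ge3$. We assume that the second largest eigenvalue of its adjacency matrix $A$ is at most $z-\gamma$, where $0<\gamma\le1$. Arbitrarily large examples with $z=6$, $\gamma=1$ are the Cayley graphs of Ref.~\cite{LPS}, for which this eigenvalue is at most $2\sqrt5$. With $(-1)^X\equiv(-1)^{X_1+X_2+X_3}$ we take
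\begin{equation}
\begin{gathered}
t_{(X,x)(X,y)}=(-1)^Xt\,A_{xy},\qquad v_{(X,x)}=(-1)^Xv,\\
t_{(X,x)(X+e_i,x)}=(-1)^{X_1+\dots+X_{i-1}}\,t'.
\end{gathered}
\label{model}
\end{equation}
These are staggered fermions~\cite{Suss}, with flux $\pi$ per plaquette and mass matrix $v-tA$. The graph $\Gamma$ stays fixed as $L\to\infty$.

Define
\begin{equation}
B_p=c_{pn}\cdots c_{p1},\qquad {\cal B}=\frac1{\Omega L^3}\sum_pB_p,\qquad
\epsilon=\frac tU,\qquad J=\frac{nU\epsilon^n}{(n-1)!}.
\end{equation}
The carriers will be baryons in the even cells and baryon holes in the odd cells. Their density $\rho$ is the site average of $\langle B_p^\dagger B_p\rangle$ in even cells and $\langle B_pB_p^\dagger\rangle$ in odd cells.

Our main result is the following. {\it Fix $n,z,\gamma$ and $0<\delta<1$. There is a constant $c_0>0$, depending only on these numbers, such that if
\begin{equation}
0<t\le c_0U,\qquad 0<t'\le c_0J,\qquad \beta^{-1}\le c_0J,\qquad \Omega\ge c_0^{-1}(U/t')^n,
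\label{cond}
\end{equation}
and $v$ lies in the interval (\ref{window}), of length $\delta\gamma J/2n$, then for every $L$}
\begin{equation}
\langle{\cal B}^\dagger{\cal B}\rangle\ \ge\ (1-\delta)\rho+c_0.
\label{main}
\end{equation}
The conditions can be met by choosing $t$, then $t'$ and $\beta$, then $\Gamma$, and finally $v$. The Schwarz inequality gives $\langle{\cal B}^\dagger{\cal B}\rangle\le\rho+1/\Omega$, so for small $\delta$ the condensation is almost complete.

We first show that the individual cells are ordered. Put
\[
b_X=\frac1\Omega\sum_xB_{(X,x)},\qquad \phi_X=b_X+b_X^\dagger ,
\]
and note that $\|[b_X,b_X^\dagger]\|\le1/\Omega$. Let $h$ be the Hamiltonian of an isolated even cell, measured from the energy of the empty cell, and let $\bar m=\Omega^{-1}\sum_xB_x^\dagger B_x$. In the Appendix we prove
\begin{align}
h&\ge\gamma J\Omega\left[(1-\delta)\bar m-b^\dagger b-C\epsilon\right],\label{low}\\
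\min{\rm spec}\,h&\le-\gamma J\Omega\,(2\omega-C\epsilon).\label{up}
\end{align}
Here $\omega>0$ and the constants $C$ depend only on $n,z,\gamma,\delta$. The same bounds hold in an odd cell with $B$ and $B^\dagger$ interchanged, by the transformation $c\leftrightarrow c^\dagger$.

The hopping between cells has norm at most $3nt'\Omega L^3$. The entropy is at most $n\Omega L^3$, so $\langle H\rangle$ exceeds the ground state energy by at most $n\Omega L^3/\beta$. The mean energy of a cell therefore exceeds its minimum by at most $n\Omega(6t'+1/\beta)$. Number conservation gives $\langle\phi_X^2\rangle=\langle b_X^\dagger b_X+b_Xb_X^\dagger\rangle$. Hence (\ref{low}) and (\ref{up}) imply, for small $c_0$,
\begin{equation}
\frac1{2L^3}\sum_X\langle\phi_X^2\rangle\ge(1-\delta)\rho+\omega .
\label{local}
\end{equation}

It remains to show that different cells share a phase. The usual infrared bound~\cite{IR} would require a term $\phi_X\phi_Y$ in the Hamiltonian, and (\ref{H}) has none. We get around this by averaging each fermion field separately over a short imaginary time $\tau\le\beta$. For $\psi=c$ or $c^\dagger$ write $\psi(s)=e^{sH}\psi e^{-sH}$, and set
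\begin{equation}
\tilde\psi=\frac1\tau\int_0^\tau{\rm d}s\,\psi(s),\qquad
\Phi_X=\frac1\Omega\sum_{p\in X}\left(\tilde c_{pn}\cdots\tilde c_{p1}
+\tilde c^\dagger_{p1}\cdots\tilde c^\dagger_{pn}\right).
\end{equation}
These symbols are used only under the fermionic time ordering ${\cal T}$, where all the fields anticommute. We will show that for any real numbers $f_e$ on the bonds $e=(X,Y)$ of the cubic lattice
\begin{equation}
Q(f)\equiv\Big\langle{\cal T}\Big[\sum_ef_e(\Phi_X-\Phi_Y)\Big]^2\Big\rangle-\kappa\sum_ef_e^2\le0,
\qquad \kappa=\frac2{\Omega\,(t'\tau)^n}.
\label{GD}
\end{equation}

The starting point is the reflection positivity of fermions in flux $\pi$~\cite{Lieb,JP}. Call $1\le X_1\le L/2$ the left half, and let $\bar p$ be the image of $p$ under $X_1\to1-X_1$. Define an antilinear map from left to right operators, preserving the order of products, by
\[
\theta c_{p\alpha}={\rm i}\sigma_pc^\dagger_{\bar p\alpha},\qquad
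\theta c^\dagger_{p\alpha}=-{\rm i}\sigma_pc_{\bar p\alpha},\qquad \sigma_p=(-1)^{X_1-1}.
\]
It sends $\nu_p$ to $n-\nu_{\bar p}$ and, as $n$ is even, $\Phi_X$ to $\Phi_{\bar X}$. By (\ref{model}) we have $v_{\bar p}=-v_p$ and $t_{\bar p\bar p'}=-\sigma_p\sigma_{p'}t_{pp'}$. Also $\sigma_p=1$ on both boundary layers, because $L/2$ is odd. Thus
\begin{equation}
H=H_{\rm L}+\theta H_{\rm L}-{\rm i}t'\sum_j\psi_j\,\theta\psi_j ,
\label{split}
\end{equation}
where $\psi_j$ runs over all $c_{p\alpha}$ and $c^\dagger_{p\alpha}$ in the left boundary layers. The same construction works for any parallel cut. For cuts normal to the second or third axis one first multiplies $c_{p\alpha}$ by $(-1)^{X_1X_2}$ or $(-1)^{(X_1+X_2)X_3}$, respectively, which leaves $\Phi_X$ unchanged.

To each real polynomial $F$ in the left smeared fields we associate the functions
\[
\Psi_k[F](j_1s_1,\dots,j_ks_k)=\sqrt{\frac{t'^{\,k}}{k!}}\;
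{\rm Tr}_{\rm L}\,e^{-\beta H_{\rm L}}\,{\cal T}\big[F\,\psi_{j_1}(s_1)\cdots\psi_{j_k}(s_k)\big],
\]
where $0\le s_i\le\beta$ and all fields evolve with $H_{\rm L}$. They are real and antisymmetric, and the trace is bounded independently of $k$. They therefore form a normalizable vector $\Psi[F]$ in an auxiliary fermionic Fock space with one-particle labels $(j,s)$. For even $F$ and $F'$,
\begin{equation}
Z\,\langle{\cal T}\,F\,\theta F'\rangle=\big(\Psi[F],\Psi[F']\big).
\label{scalar}
\end{equation}
To see this, expand in the last term of (\ref{split}). At order $k$, separating the left fields from the right fields gives the factor ${\rm i}^k(-1)^{k(k-1)/2}$. For odd $k$ the trace vanishes. For even $k$ this factor is 1, and the trace is the product of the two half-system traces.

Consider now the annihilation operators of the auxiliary space,
\[
(a_j\Psi)_k(\cdots)=\sqrt{\frac{k+1}\tau}\int_0^\tau{\rm d}s\,\Psi_{k+1}(js,\cdots).
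\]
They obey the canonical anticommutation relations, and by definition
\begin{equation}
a_j\Psi[F]=\sqrt{t'\tau}\;\Psi[F\tilde\psi_j].
\label{insert}
\end{equation}
Write
\[
\sum_ef_e(\Phi_X-\Phi_Y)=F+\theta F'+O-\theta O,
\]
where $F$ and $\theta F'$ come from the bonds inside the two halves, and $O=\sum_{\rm cut}\pm f_e\Phi_X$ contains the left ends of the cut bonds. By (\ref{insert}), multiplication by $O$ acts on the vectors $\Psi$ as an operator $\hat O$. For each cut bond, $\hat O$ contains $2\Omega$ products of $n$ annihilators, with coefficients $\pm f_e\Omega^{-1}(t'\tau)^{-n/2}$. Different products are even and involve different modes, so each commutes with the adjoints of the others. The commutator of a product with its own adjoint is at most 1. Therefore
\begin{equation}
[\hat O,\hat O^\dagger]\le\kappa\sum_{\rm cut}f_e^2 .
\label{comm}
\end{equation}

Let $f^+$ and $f^-$ be the mirror-symmetric choices of $f$, vanishing on the cut, which give $F+\theta F$ and $F'+\theta F'$. Put $\Psi=\Psi[1]$, so that $\|\Psi\|^2=Z$, and $\Xi=(\hat O-\hat O^\dagger)\Psi$. From (\ref{scalar}),
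\begin{align*}
Z\langle{\cal T}(F+\theta F')(O-\theta O)\rangle&=-\big(\Psi[F]-\Psi[F'],\,\Xi\big),\\
Z\langle{\cal T}(O-\theta O)^2\rangle&=-\|\Xi\|^2+\big(\Psi,[\hat O,\hat O^\dagger]\Psi\big).
\end{align*}
Combining these with (\ref{comm}), we find
\begin{equation}
Z\left[Q(f)-\tfrac12Q(f^+)-\tfrac12Q(f^-)\right]\le-\big\|\Psi[F]-\Psi[F']+\Xi\big\|^2\le0 .
\label{refl}
\end{equation}
We finish with the standard maximization argument~\cite{IR}. Among the maximizers of $Q$ on $|f_e|\le1$, choose one with the most zeros. If some $f_e\ne0$, cut through that bond. By (\ref{refl}) both $f^\pm$ are maximizers, and one of them has more zeros than $f$, a contradiction. The maximum is thus $Q(0)=0$, and (\ref{GD}) follows by homogeneity.

Let $G_{XY}=\langle{\cal T}\Phi_X\Phi_Y\rangle$. Take $f$ in (\ref{GD}) to be the gradient of a nonconstant real eigenfunction of the lattice Laplacian, and sum over an orthonormal set of these. The result is
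\begin{equation}
\frac1{L^3}\sum_XG_{XX}-\frac1{L^6}\sum_{X,Y}G_{XY}
\le\frac\kappa{L^3}\sum_{{\bf k}\ne0}\frac1{2\sum_i(1-\cos k_i)}\le\kappa .
\label{sumrule}
\end{equation}
In the last step we used that for ${\bf k}=2\pi{\bf j}/L$ the denominator is at least $16|{\bf j}|^2/L^2$, and that at most $26l^2$ integer vectors have $\max_i|j_i|=l$.

Finally we remove the smearing. For small $c_0$,
\[
\|[H,c_{p\alpha}]\|\le(n-1)U/2+|v|+zt+6t'\le nU .
\]
In a term of $G_{XY}$ involving two different sites, all $2n$ fields anticommute at equal times, so the ordered average is continuous in the times. By H\"older's inequality for traces, its derivative with respect to each time is at most $nU$ in modulus. Terms with coinciding sites make up at most a fraction $1/\Omega$ of the total, and each has modulus at most 1. Hence
\begin{equation}
|G_{XY}-\langle\phi_X\phi_Y\rangle|\le8n^2U\tau+8/\Omega .
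\label{smear}
\end{equation}
Choose $\tau=\omega/32n^2U$, which is less than $\beta$. Since $L^{-6}\sum\langle\phi_X\phi_Y\rangle\le2\langle{\cal B}^\dagger{\cal B}\rangle+1/\Omega$, Eqs.~(\ref{local}), (\ref{sumrule}) and (\ref{smear}) give
\[
\langle{\cal B}^\dagger{\cal B}\rangle\ge(1-\delta)\rho+\frac{3\omega}4
-\frac1\Omega\left[9+\left(\frac{32n^2U}{\omega t'}\right)^n\right].
\]
By (\ref{cond}) the last term is at most $\omega/4$ when $c_0$ is small. This proves (\ref{main}).

Exact equality of the interaction in all spin channels is not needed for (\ref{main}). Add to every site a rotationally invariant two-body interaction, together with the multiple of $\nu_p$ which makes the sum vanish on a full site. This term is real. Under $\theta$ it changes at most by a linear function of $\nu_p$, and that function vanishes at $\nu_p=0$ and $n$. So (\ref{split}) still holds. If the norm of the term is at most $c_0J$, so does (\ref{local}).

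\section{BCS correlations and the gap}
\label{sec:BCS}

A condensate of pairs can also give $B_p$ an expectation value, so we must exclude it. In this section the lattice in (\ref{H}) is arbitrary, with coordination at most $d$, hopping $|t_{pp'}|\le t$ and any potentials $v_p$. We assume only that
\begin{equation}
q\equiv128\,d\,t/U\le1/2,\qquad \beta U\ge8 .
\end{equation}
For the model (\ref{model}) this follows from (\ref{cond}), with $d=z+6$.

{\it Let $F$ and $F'$ act on disjoint sets of sites $P$ and $P'$, and let $F$ change the $n$ spin populations by definite amounts which are not all equal. Then
\begin{equation}
|\langle FF'\rangle|\le2\cdot8^{|P|+|P'|}\,\|F\|\,\|F'\|\;q^{{\rm dist}(P,P')}.
\label{decay}
\end{equation}
Moreover, let $E_k$ be the lowest energy with atom number congruent to $k$ modulo $n$, and let $\Delta_k=k(n-k)U/2$. Then for $0<k<n$}
\begin{equation}
(1-q)\Delta_k\le E_k-E_0\le\Delta_k+n\big(dt+\min_p|v_p|\big).
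\label{gap}
\end{equation}
We prove these by following the partly filled sites in imaginary time. Trajectories of this kind, and the comparison of partition functions used in (\ref{remove}), appear in Ref.~\cite{Mott} for the gap of the spin-1/2 model.

Shift the energy of each site so that its minimum is zero. The minimum is attained on an empty or full site, and a site with $0<\nu<n$ costs at least $\Delta_\nu\ge\Delta_1\ge3nU/8$. For a set of sites $Y$, let $H_Y$ be $H$ without the bonds touching $Y$. Let $\Pi_Y$ project onto states in which every site of $Y$ is partly filled. Compressing $H$ to states in which each site of $Y$ is frozen in a zero-energy state gives the Hamiltonian of the lattice with $Y$ deleted. By the min-max principle, that lattice has partition function at most $Z$, and ground state energy at least $E_{\min}=\min_kE_k$. In particular
\begin{equation}
{\rm Tr}\,\Pi_Ye^{-\beta H_Y}\le Z\left(2^ne^{-\beta\Delta_1}\right)^{|Y|}\le Ze^{-\beta\chi|Y|},
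\qquad\chi=nU/4 .
\label{remove}
\end{equation}

Expand ${\rm Tr}\,FF'e^{-\beta H}$ in the hopping, as a sum over histories of occupation numbers on the time circle. Call the hops, and the insertion at time zero, vertices. A vertex has an earlier and a later leg at each of its sites. If the site is partly filled on a leg, it stays so until the next vertex on that site; we call this interval a segment. Let ${\cal C}$ be the set of hops and segments connected to the insertion, and $m$ the number of its hops.

Assign to each site its vector of spin populations modulo $(1,\dots,1)$. This charge is carried only by segments and is conserved at every hop. Since $F$ changes it, ${\cal C}$ must contain a chain joining $P$ to $P'$. Hence $m\ge{\rm dist}(P,P')$.

Fix the bonds, times and segments of ${\cal C}$, and sum over everything else. The only restrictions are that no other hop touches a segment, and that the legs of the vertices of ${\cal C}$ are partly filled exactly where a segment is attached. The sum is therefore the trace of a product of $FF'$, projectors, $m$ bond operators of norm at most $nt$, and factors $\Pi_{Y_i}e^{-s_iH_{Y_i}}$. Here $\sum_is_i=\beta$, and $Y_i$ is the set of sites carrying segments during the $i$th interval. By H\"older's inequality with exponents $\beta/s_i$, and (\ref{remove}), its modulus is at most
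\begin{equation}
Z\,\|F\|\,\|F'\|\,(nt)^m\prod_{\rm segments}e^{-\chi\times{\rm length}} .
\label{weight}
\end{equation}

To sum over ${\cal C}$, put $M=|P|+|P'|$. There are at most $4^M$ choices for the partly filled legs of the insertion. Explore the segments one at a time, in order of discovery; there are at most $2m+M$ of them. A segment either ends on a known vertex, which is then determined, or on a new hop. These alternatives give at most $2^{2m+M}$ patterns. Each new hop has at most $d$ choices of bond and $2^3$ choices for its other legs, and its time integral gives at most $1/\chi$. The total for given $m$ is thus at most
\begin{equation}
Z\,\|F\|\,\|F'\|\;8^M\left(32\,d\,nt/\chi\right)^m .
\label{count}
\end{equation}
The bracket equals $q$, and summing over $m\ge{\rm dist}(P,P')$ gives (\ref{decay}).

For the gap, replace $FF'$ by the projector onto atom number $k$ modulo $n$, regarded as an insertion on all sites. Each $Y_i$ then holds $k$ atoms modulo $n$. The function $\Delta_\nu$ is subadditive modulo $n$, so the energy of these sites is at least
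\[
\max\{\Delta_k,|Y_i|\Delta_1\}\ge(1-q)\Delta_k+q|Y_i|\Delta_1 .
\]
Bound the trace by the dimension times the product of operator norms. The count (\ref{count}) applies with $\chi=q\Delta_1$, for which the bracket is at most $2/3$. We obtain
\[
e^{-\beta E_k}\le{\rm const}\cdot e^{-\beta[E_{\min}+(1-q)\Delta_k]},
\]
with a constant independent of $\beta$. Letting $\beta\to\infty$ shows that $E_{\min}=E_0$ and gives the lower bound in (\ref{gap}). For the upper bound, delete a site $p$. The remaining lattice has a ground state of energy at most $E_0+ndt$, whose atom number is divisible by $n$, as just shown. Placing $k$ atoms at $p$ gives the required trial state.

We can now apply Yang's criterion~\cite{Yang} to the model (\ref{model}). Consider an element $\langle c^\dagger_{p_1}\cdots c^\dagger_{p_k}c_{p'_k}\cdots c_{p'_1}\rangle$ of the $k$-particle density matrix, with $k<n$ and any spins. Let $D$ be the largest distance of a $p'_i$ from the set $\{p_j\}$. Ordering these distances shows that some nonempty group of the $p'_i$ lies at least $D/k$ from all the other points. This group removes fewer than $n$ atoms, so by (\ref{decay}) the element is at most ${\rm const}\cdot q^{D/k}$. The number of choices of the $p'_i$ grows only polynomially with $D$, so the row sums are bounded independently of $L$.

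Thus {\it all density matrices of order less than $n$ have eigenvalues bounded independently of $L$, whereas by (\ref{main}) the one of order $n$ has an eigenvalue of at least $c_0\Omega L^3$.} In particular there is no BCS condensate in any spin or orbital channel.

\section{Conclusion}

We have proved that on-site, spin-independent attraction and single-atom hopping can produce a condensate of baryons, and of nothing smaller, in three dimensions. This holds for every half-integer $S\ge3/2$, in the ground state and at positive temperature, and without an expansion in $1/n$.

The closest earlier result is that of Jin, Li and Zhou~\cite{JLZ}, for $n=4$ at zero temperature. They prove quartet order for Hamiltonians with an explicit eight-fermion transfer term. For a two-body Hamiltonian, with pair hopping and a tuned intersite attraction, they exclude pairing by a strong-coupling expansion and infer quartet order from an effective phase action. Equation (\ref{main}) needs none of these extra interactions and is a bound on the microscopic correlation function.

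Reflection positivity in flux $\pi$ was used by Koma~\cite{Koma} to prove pair order, with an intersite interaction supplying the infrared bound. The step (\ref{insert})--(\ref{refl}) replaces that interaction. For $n=2$ pair order can also be mapped onto magnetic order in the repulsive model, where rigorous results exist~\cite{SQ,Neel}. That map is not available for $n\ge4$.

Our lattice is not a practical proposal. It is half filled, its unit cell contains at least of order $(U/t)^{n^2}$ orbitals, and $v$ must be set to an accuracy of order $J$. On the ordinary cubic lattice, the absence of pairing (\ref{decay}), the gap (\ref{gap}) and the repulsion (\ref{repel}) remain valid, but we have not proved long-range order there. Nor do our results confirm the weak-coupling gap formula of Ref.~\cite{SG}. Calculations for nuclear matter indicate that pairing prevails over quartetting in that limit~\cite{nuclear}.

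\appendix*
\section{}

Here we derive the cell estimates (\ref{low}) and (\ref{up}). Write $h=h_0+K+vN$, where $h_0=\frac U2\sum_x\nu_x(n-\nu_x)$, $K$ is the hopping and $N$ the atom number. Put $m_x=B_x^\dagger B_x$ and $\lambda=(n-1)U$. We call a state baryonic if every site is empty or full.

We use the local Schrieffer--Wolff transformation~\cite{SW} to finite order. Define anti-Hermitian operators $R_1,\dots,R_n$ recursively. Let $V_j$ be the term of degree $j$ in $t$ obtained by conjugating $h_0+K$ with $\exp(R_1+\dots+R_{j-1})$. Let $D_j$ be the part of $V_j$ commuting with $h_0$, and solve $[R_j,h_0]=D_j-V_j$ by dividing by the energy differences. These are at least $U/2$ in modulus.

By induction, each term of $R_j$ or $D_j$ is a product of $j$ hops on a connected set of bonds, times a function of the occupation numbers at their sites. Its norm is at most $C\epsilon^j$ or $CU\epsilon^j$, respectively, and each site meets a bounded number of terms. With $R=\sum_jR_j$, which commutes with $N$, Taylor's formula gives
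\begin{equation}
e^Rhe^{-R}=h_0+\sum_{j=1}^nD_j+vN+O(\epsilon J\Omega)
\label{SW}
\end{equation}
in operator norm. The same rotation changes $b$ and $\bar m$ by $O(\epsilon)$.

Consider the action of $\sum_jD_j$ on baryonic states. To change the configuration every spin component must move. At degree at most $n$, this forces all of them to cross the same bond once. No intermediate state is baryonic, so the amplitude is
\[
n!\,(-t)^n\prod_{k=1}^{n-1}\frac{-1}{Uk(n-k)}=-J .
\]
The diagonal part has the form
\[
e_1\sum_xm_x+W,\qquad W=\sum_{|Y|\ge2}W_Y\prod_{y\in Y}m_y ,
\]
where $e_1=O(U\epsilon^2)$ is independent of $x$ by transitivity. In a diagonal term the hops are connected and balanced at every site, so they form a closed walk. Let $\ell(Y)$ be the length of the shortest closed walk visiting $Y$. Then $|W_Y|\le CU\epsilon^{\ell(Y)}$, and $W_Y=0$ if $\ell(Y)>n$.

These interactions can be much larger than $J$, so their sign decides whether the baryons cluster. Let $x$ and $y$ be at distance $r\le n/2$, joined by $g$ shortest paths. Then
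\[
W_{\{x,y\}}=d_{11}-d_{10}-d_{01}+d_{00},
\]
where $d$ is the diagonal element with $x$ and $y$ full (1) or empty (0) and all other sites empty. The leading terms have degree $2r$ and follow shortest paths from $x$ to $y$ and back.

Group the sites into shells by their distance from $x$. Between successive shells there is one outward and one inward hop, both of the same component. A maximal run of steps of one component has no atom to move unless it reaches $x$ or $y$. So there is either one run, or two runs meeting at an intermediate site $u$. To find their coefficients we may switch off all other hopping amplitudes. The frozen components then fix the baryonic configuration, and $d$ is the expansion of a nondegenerate eigenvalue.

With one run, the moving component is a free Fermi gas with level $0$ on full sites and $\lambda$ elsewhere. The shift of its energy is
\[
\sum_k\frac1k\mathop{\rm Res}_{\zeta=0}\,{\rm tr}\,[-t\,{\cal G}(\zeta)A]^k,
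\]
where ${\cal G}$ is diagonal with entries $1/\zeta$ or $1/(\zeta-\lambda)$. For each of the $n$ components, each of the $g^2$ closed walks therefore contributes to $W_{\{x,y\}}$ the amount
\[
t^{2r}\mathop{\rm Res}_{\zeta=0}\left(\frac1\zeta-\frac1{\zeta-\lambda}\right)^2\frac1{(\zeta-\lambda)^{2r-2}}
=2r\lambda\left(\frac t\lambda\right)^{2r}.
\]

With two runs only $d_{11}$ contributes, and there are $n(n-1)$ choices of components. One atom leaves each baryon, at a cost $\lambda$ each. They move independently, except for an energy $-U$ when both are at $u$. Without this attraction, the leading amplitude for both to be at $u$ is $g_u(t/\lambda)^r$, where $g_u$ counts the shortest paths through $u$. The secular equation for this rank-one perturbation gives the leading shift
\[
-\frac{U}{1-U/2\lambda}\,g_u^2\left(\frac t\lambda\right)^{2r}
=-\frac{2\lambda}{2n-3}\,g_u^2\left(\frac t\lambda\right)^{2r}.
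\]
Since $\sum_ug_u^2\le g\sum_ug_u=(r-1)g^2$, we obtain
\begin{equation}
W_{\{x,y\}}\ge2n\lambda g^2\left(\frac t\lambda\right)^{2r}
\left[r-(r-1)\frac{n-1}{2n-3}\right]-CU\epsilon^{2r+1}.
\label{repel}
\end{equation}
The bracket is at least 1, so Pauli repulsion wins at every distance that occurs. (For $n=4$ our values of $J$ and of the nearest-neighbour repulsion agree with Ref.~\cite{JLZ}.)

If $|Y|\ge3$ and its closest pair is at distance $r$, then $\ell(Y)\ge3r>2r$. The term $W_Y$ is thus smaller than the repulsion of that pair by a factor $C\epsilon$. Each pair belongs to a bounded number of sets with $W_Y\ne0$. Hence $W\ge0$ for small $\epsilon$.

We now specify the interval for $v$:
\begin{equation}
e_1+nv=(z-\mu)J,\qquad \delta\gamma/2\le\mu\le\delta\gamma .
\label{window}
\end{equation}
In particular $v=O(U\epsilon^2)$. The terms of $\sum_jD_j$ on a given set of sites commute with the projector onto baryonic states of those sites. They differ from the expressions found above only if one of those sites is partly filled, and then by $O(U\epsilon)$. The same is true of $v\nu_x$ and $nvm_x$. So (\ref{SW}) becomes
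\begin{equation}
e^Rhe^{-R}=h_0+{\cal E}+W+J\sum_{x,y}\left[(z-\mu)\delta_{xy}-A_{xy}\right]B_x^\dagger B_y+O(\epsilon J\Omega),
\label{eff}
\end{equation}
with $\pm{\cal E}\le C\epsilon h_0$. The first three terms have a nonnegative sum. The matrix in brackets is bounded below, as a quadratic form, by $\gamma[(1-\delta)\delta_{xy}-1/\Omega]$. Undoing the rotation gives (\ref{low}).

For (\ref{up}) we use in (\ref{eff}) the trial state
\[
\sum_Y\xi^{|Y|/2}\prod_{y\in Y}B_y^\dagger|0\rangle,\qquad \xi=\frac{\delta\gamma}{4z^{n+1}},
\]
summed over sets whose points are more than $n/2$ apart. The expectation values of $h_0$, ${\cal E}$ and $W$ vanish. In the corresponding distribution of $Y$, a site is occupied with probability at most $\xi$, whatever the state of the other sites. A ball of radius $n/2+1$ has at most $z^n$ sites.

Now $\langle m_x\rangle$ is $\xi$ times the probability that no point of $Y$ lies within $n/2$ of $x$. Also, a baryon at $x$ may move to any neighbour $y$ if no other baryon lies within $n/2+1$ of $x$. Therefore
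\[
\langle m_x\rangle\ge\xi(1-z^n\xi)\ge\xi/2,\qquad
\langle B_y^\dagger B_x\rangle\ge(1-z^n\xi)\langle m_x\rangle .
\]
Apart from the error $O(\epsilon J\Omega)$, the energy is at most
\[
J\,(z^{n+1}\xi-\mu)\sum_x\langle m_x\rangle\le-\gamma J\Omega\,\delta\xi/8 .
\]
This is (\ref{up}), with $\omega=\delta\xi/16$.

\end{document}
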